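\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\kb}{\overline{\kappa}}

\begin{document}

\title{Large fundamental groups, torus bundles and the core map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quasi-projective form of Koll\'ar's conjecture on the structure of manifolds with generically large fundamental group. After a finite \'etale cover, such a manifold maps birationally to a Seifert torus bundle over an abelian scheme, whose base is that of its core map. In particular its logarithmic Kodaira dimension is non-negative. The structure theorem of \cite{CDY} requires a generically large reductive linear representation; here the group is arbitrary. The proof rests on a theorem of Ueno--Kawamata type for torus bundles over abelian varieties, combined with the nilpotency theorem of \cite{JL}.
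\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over $\C$. Manifolds are connected and quasi-projective, and $\kb$ is the logarithmic Kodaira dimension. A quotient $G$ of $\pi_1(U)$ is `generically large' if $\pi_1(Z^{\nu})$ has infinite image in $G$ for each positive-dimensional subvariety $Z$ through a very general point of $U$, where $Z^\nu$ is the normalisation. Let $U=X\setminus D$, with $X$ smooth projective and $D$ of simple normal crossings. We call $\pi_1(U)$ `large at infinity' if, at each point of $D$, every product of the local meridians with non-negative exponents, not all zero, has infinite order. This holds, for example, if $U$ is proper over a semi-abelian variety.

\begin{theorem}\label{main}
Let $U$ be a quasi-projective manifold with $\pi_1(U)$ generically large. After replacing $U$ by a smooth proper modification of a finite \'etale cover, its core map factorises as:
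$$U\stackrel{b}{\longrightarrow}\cT\longrightarrow \cA\longrightarrow Y,$$
where $Y$ is a manifold, $\cA\to Y$ is an abelian scheme, $\cT\to\cA$ is a Seifert $(\C^*)^r$-bundle (Definition \ref{seifert}), and $b$ is a birational morphism. Moreover:

1. For $y\in Y$ general, there is an exact sequence $1\to\pi_1(\cT_y)\to\pi_1(U)\to Q\to1$, and $Q$ is a generically large quotient of the fundamental group of a Zariski open subset of $Y$.

2. $\kb(U)\geq\dim Y$. In particular, $\kb(U)\geq0$.

3. If $\pi_1(U)$ is large at infinity, then $b$ is proper and $\kb(U)=\dim Y$. The orbifold $(Y,\Delta)$ defined by the multiple fibres of $\cT\to Y$ is then of log-general type, with generically large orbifold fundamental group.
\end{theorem}

\begin{remark}
1. If $U$ is projective, then $r=0$ and $\Delta=0$, and the statement is Koll\'ar's conjecture (\cite{Ko95}, 4.18). Koll\'ar proved it for the algebraic fundamental group (\cite{Ko93}, 6.3). For the topological one, the missing input was the abelianity theorem, now in \cite{O1}. We claim novelty only for non-compact $U$.

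2. In the non-compact case, the closest result is the structure theorem of Cadorel, Deng and Yamanoi \cite{CDY}. Given a generically large reductive linear representation, they show that $\kb(U)\geq0$, and describe the general fibres of the Iitaka fibration by semi-abelian varieties. These do not suffice in general, as shown by their example of a $\C^*$-bundle of non-zero degree over an elliptic curve.

3. Jiang and Li prove in the preprint \cite{JL} that special manifolds have virtually two-step nilpotent fundamental groups. This was known for linear quotients by \cite{CDY} and \cite{CDHP} (see also \cite{O2}). Theorem \ref{main} depends on their result, through the virtual nilpotency only.

4. The hypothesis in assertion 3 cannot be dropped. Blow up the origin in a product $E_1\times E_2$ of elliptic curves, and remove the strict transform of $\{0\}\times E_2$. The resulting surface has $\kb=1$, but its core is a point. Examples of this kind appear in \cite{CDY}.
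\end{remark}

The proof of Theorem \ref{main} goes as follows.

\medskip

1. A special manifold $F$ has a canonical map to a torus bundle $T(F)$ over its Albanese variety. We show in \S\ref{s2} that this map is a fibration. If $\pi_1(F)$ is generically large, it is birational after a finite \'etale cover.

\medskip

2. This applies to the fibres of the core map of $U$, recalled in \S\ref{s3}.

\medskip

3. Largeness forces the monodromy of the resulting family of torus bundles to factor through $\pi_1(U)$. One finite \'etale cover of $U$ thus works for all general fibres, and their abelian parts do not degenerate (\S\ref{fibres} and \S\ref{absch}).

\medskip

4. The fundamental group of the torus injects into $\pi_1(U)$. This determines the Seifert invariants (\S\ref{seif}).

\medskip

5. The Kodaira dimension is computed by additivity over the core (\S\ref{end}).

\section{Specialness and torus bundles.}\label{s2}

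{\bf Convention:} A fibration is a dominant morphism with irreducible general fibre; it need not be proper. For a singular variety, $\kb$ is that of a resolution. We use the standard properties of $\kb$ (\cite{Ii}, Chapter 11): invariance under finite \'etale covers and proper modifications, easy addition, and the Iitaka fibration.

\subsection{Torus bundles.}

\begin{definition}
A torus bundle is a principal bundle $T\to A$ over an abelian variety, with group $\TT\simeq(\C^*)^r$, $r\geq0$.
\end{definition}

A character $\lambda$ of $\TT$ defines a line bundle $L_\lambda$ on $A$, and a nowhere vanishing section $s_\lambda$ of its pull-back to $T$. We have $\kb(T)=0$. The manifold $T$ is aspherical, and $\pi_1(T)$ is a central extension of $\pi_1(A)$ by $\pi_1(\TT)$. A connected finite \'etale cover of $T$ is again a torus bundle: a torus isogenous to $\TT$ acts freely on it, with quotient finite \'etale over $A$.

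Given a finite morphism $g:Z\to T$, `passing to a cover' will mean replacing $T$ by such a cover, and $Z$ by a component of its inverse image.

\begin{lemma}\label{split}
Let $q:T\to T'$ be a principal $S$-bundle between torus bundles, where $S$ is a torus or an abelian variety. Let $g:Z\to T$ be finite, with $Z$ normal. Assume that the components of the general non-empty fibre of $q\circ g$ are \'etale covers of $S$-orbits.

After passing to a cover, and changing $S$ and $T'$ accordingly, we have $Z=Z'\times_{T'}T$, with $Z'$ normal and finite over $T'$.
\end{lemma}

\begin{proof}
Let $d$ be a common multiple of the degrees of these \'etale covers. The subgroup $\pi_1(S)\subset\pi_1(T)$ is central, and $\pi_1(T)/d\pi_1(S)$ is finitely generated nilpotent, hence residually finite. Some normal subgroup of finite index of $\pi_1(T)$ thus meets $\pi_1(S)$ inside $d\pi_1(S)$. On the corresponding cover, a group isogenous to $S$ acts freely, with quotient finite \'etale over $T'$. The components of the general fibre of $q\circ g$ now map isomorphically onto orbits.

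Let $Z'$ be the normalisation in $\C(Z)$ of the closure of $q(g(Z))$. The map $Z\to Z'\times_{T'}T$ is finite and birational, with normal target. It is therefore an isomorphism.
\end{proof}

\subsection{Finite maps to torus bundles.}

We use the following known results.

\medskip

(A) (\cite{Ka}, Theorem 1) If $X$ is a projective manifold with $\kappa(X)=0$, its Albanese map is a fibration.

(B) (\cite{Ka}, Theorem 27) Let $Z$ be normal and finite over a torus $\TT$. There is a subtorus $S$ such that $\kb(Z)=\dim Z-\dim S$, and the components of the general non-empty fibre of $Z\to\TT/S$ are \'etale covers of $S$-orbits.

(C) (\cite{KP}, \S9) Let $V\to W$ be a fibration of manifolds, with $W$ projective and $\kappa(W)\geq0$. If its general fibre $V_w$ is of log-general type, then $\kb(V)\geq\dim V_w$.

(D) (\cite{Ca22}, Theorem 1) Let $V\to W$ be a smooth projective fibration of manifolds, whose fibres have semi-ample canonical bundle. Then $\kb(V)=\kappa(V_w)+\kb(W)$.

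\medskip

The next statement extends to torus bundles the theorem of Ueno and Kawamata on semi-abelian varieties. Since $T$ is not homogeneous in general, the torus directions and the abelian directions are treated separately.

\begin{proposition}\label{UK}
Let $T\to A$ be a torus bundle, and $g:Z\to T$ a finite morphism, with $Z$ normal and dominating $A$. Assume that:

(a) No finite \'etale cover of $Z$ has a dominant morphism to a positive-dimensional variety of log-general type.

(b) For each non-trivial character $\lambda$, the image of $Z$ in $T/\ker\lambda$ is not relatively compact.

Then $g$ is \'etale.
\end{proposition}

\begin{proof}
Passing to a cover affects neither the hypotheses nor the conclusion.

\medskip

$\bullet$ We first remove the torus directions. Apply (B) to a component of the geometric generic fibre of $Z\to A$. This gives a subtorus $S\subset\TT$ such that Lemma \ref{split} applies to $T\to T'=T/S$. We may thus assume that $Z=Z'\times_{T'}T$.

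For $a\in A$ general, a component $Z_a$ of the fibre is the product of $S$ with a component $Z'_a$. Hence $\kb(Z'_a)=\kb(Z_a)=\dim Z'_a$. The map $Z'\to T'$ satisfies (a) and (b), and $g$ is \'etale if this map is. Replacing $Z$ by $Z'$, we assume from now on that the $Z_a$ are of log-general type, possibly of dimension zero.

\medskip

$\bullet$ We next describe the Iitaka fibration of $Z$. A projective manifold of maximal Albanese dimension has $\kappa\geq0$. So (C), applied to the Stein factorisation of $Z\to A$, gives $\kb(Z)\geq0$. Let $F$ be a very general fibre of the Iitaka fibration, on a smooth proper modification of $Z$. Then $\kb(F)=0$.

The components of the general non-empty fibres of $F\to A$ are components of general fibres of the Iitaka map restricted to the $Z_a$. They are of log-general type by easy addition, and thus are points by (C).

Let $(\overline F,D_F)$ be a simple normal crossings compactification of $F$. It has maximal Albanese dimension, so $0\leq\kappa(\overline F)\leq\kb(F)=0$. By (A), the Albanese map $\mu:\overline F\to A_F$ is birational. The map $A_F\to A$ is finite \'etale onto a translate of an abelian subvariety $B$. There are only countably many abelian subvarieties, so $B$ does not depend on $F$.

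The divisor $D_F$ is $\mu$-exceptional. Indeed, $K_{\overline F}$ is effective and its support is the exceptional locus. If $\mu(D_F)$ contained a divisor $H$, we would have $K_{\overline F}+D_F\geq\varepsilon\mu^*H$ for some $\varepsilon>0$, and so $\kb(F)\geq\kappa(A_F,H)>0$.

Each $s_\lambda$ therefore gives a rational section of the pull-back of $L_\lambda$ to $A_F$ without zeros or poles. In other words, $F\to T$ factors through a morphism $A_F\to T$.

\medskip

$\bullet$ We finally remove the abelian directions. We have seen that $L_\lambda|_{B+a}$ is torsion for $a\in A$ very general. The morphism $A\to \mathrm{Pic}^0(B)$, $a\mapsto (t_a^*L_\lambda)|_B$, is thus constant, with torsion value. After pulling back by a multiplication map $[k]:A\to A$, each $L_\lambda$ is trivial on all translates of $B$, and descends to $A/B$. So $T=T'\times_{A/B}A$ is a principal $B$-bundle over a torus bundle $T'\to A/B$.

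Each $A_F$ is complete and maps into an affine fibre of $T'\to A/B$, so it is contracted in $T'$. As $\dim F=\dim B$, the $A_F$ are the components of the general fibres of $Z\to T'$. By Lemma \ref{split}, we may assume that $Z=Z'\times_{T'}T$. Applying (D) over a resolution of $Z'$, we get:
$$\kb(Z')=\kb(Z)=\dim Z-\dim B=\dim Z'.$$
By (a), $Z'$ is a point. So $Z$ is a single $B$-orbit, and is compact. By (b), $\TT$ is trivial. Since $Z$ dominates $A$, we get $Z=A=T$.
\end{proof}

\subsection{Specialness.}

A manifold $U=X\setminus D$ is special if $\kappa(X,L)<p$ for every $p>0$ and every line bundle $L\subset\Omega^p_X(\log D)$. Manifolds with $\kb=0$ are special \cite{Ca11}. A special manifold has no dominant morphism to a positive-dimensional variety of log-general type, and its finite \'etale covers are special (\cite{Ca11}, 10.11). If $U$ is special, so is $X$, and the Albanese map $\alpha:X\to A$ is a fibration (\cite{Ca04}, 5.3).

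\begin{theorem}\label{JL} (\cite{JL}, Theorem 1.1)
The fundamental group of a special manifold has a subgroup of finite index which is nilpotent of class at most two.
\end{theorem}

Let $U$ be special. Let $\Lambda$ be the group of divisors $E$ supported on $D$ such that $\cO_X(E)$ is the pull-back of a line bundle on $A$. This line bundle is then $L_E=\alpha_*\cO_X(E)$. We set:
$$T(U):=\mathrm{Spec}_A\bigoplus_{E\in\Lambda}L_E^{-1}.$$
This is a torus bundle over $A$, with character group $\Lambda$. The canonical sections of the $\cO_X(E)$ define a morphism $a_U:U\to T(U)$.

Pull-back identifies the groups $\Lambda$ of two compactifications, so $a_U$ depends only on $U$. If $A$ is taken to be the Albanese torsor, the construction involves no choice. Automorphisms of $U$ thus act on $T(U)$. For the same reason, if a fibration has special very general fibres, the construction descends from the geometric generic fibre, and spreads out over a Zariski open subset of the base. The monodromy on $\Lambda$ is then finite, since it is induced by permutations of the components of $D$.

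\subsection{The special case.}

\begin{theorem}\label{special}
Let $U$ be special. Then $a_U:U\to T(U)$ is a fibration. If $\pi_1(U)$ is torsion-free nilpotent, then $a_U$ induces an isomorphism $\pi_1(U)\simeq\pi_1(T(U))$. If, in addition, $\pi_1(U)$ is generically large, then $a_U$ is birational.
\end{theorem}

The second assertion is proved with Stallings' criterion, as is done in \cite{Ca95} and \cite{AC} for the Albanese map.

\begin{proof}
Write $T=T(U)$ and $a=a_U$.

\medskip

$\bullet$ Let $Z$ be the normalisation in $\C(U)$ of the closure of $a(U)$. It satisfies hypothesis (a) of Proposition \ref{UK}, because $U$ is special. It satisfies (b): if $U$ has relatively compact image in $L_E$ minus its zero section, the canonical section of $\cO_X(E)$ has no zero and no pole, and so $E=0$.

Thus $Z\to T$ is \'etale, and $Z$ is a torus bundle. Its base is $A$, since $\alpha$ has connected fibres. Each character of its torus gives a line bundle on $A$ with a trivialisation over $U$, and so comes from $\Lambda$. Hence $Z=T$, and $a$ is a fibration. In particular $a$ is surjective on fundamental groups.

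\medskip

$\bullet$ The map $a^*:H^1(T,\Q)\to H^1(U,\Q)$ is thus injective. We check that it is onto. Its image contains $H^1(X,\Q)=H^1(A,\Q)$. Residues identify $H^1(U,\Q)/H^1(X,\Q)$ with the space of homologically trivial $\Q$-divisors supported on $D$. Such a divisor has a multiple $E\in\Lambda$ with $L_E\in\mathrm{Pic}^0(A)$. A topological trivialisation of $L_E$ then gives a class on $T$ whose pull-back has residue $E$.

\medskip

$\bullet$ We show that $a^*:H^2(T,\Q)\to H^2(U,\Q)$ is injective. Its kernel $K$ is a mixed Hodge substructure. By \cite{De}, 3.2, $F^2H^2$ is the space of logarithmic $2$-forms. Since $a$ is dominant, $F^2K=0$. The weights are at least $2$, so by Hodge symmetry $K$ is pure of type $(1,1)$.

Compactify $T$ as a $(\mathbb P^1)^r$-bundle $\overline T$ over $A$. Then $H^2(\overline T,\Q)$ is generated by $H^2(A,\Q)$ and the boundary divisors. So $H^2(A,\Q)$ maps onto $W_2H^2(T,\Q)$. By semisimplicity and the Lefschetz $(1,1)$-theorem, any element of $K$ has a multiple which is the image of $c_1(L)$, for some line bundle $L$ on $A$.

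As $\alpha^*c_1(L)$ vanishes on $U$, it is the class of a $\Q$-divisor supported on $D$. Replacing $L$ by a power, and twisting by an element of $\mathrm{Pic}^0(A)=\mathrm{Pic}^0(X)$, we get $L=L_E$ with $E\in\Lambda$. But $L_E$ becomes trivial on $T$. Hence $K=0$.

\medskip

$\bullet$ Since $T$ is aspherical, $\pi_1(U)\to\pi_1(T)$ is bijective on $H_1(-,\Q)$ and surjective on $H_2(-,\Q)$. By \cite{St}, Theorem 7.3, it induces an isomorphism of rational nilpotent completions. It is therefore injective if $\pi_1(U)$ is torsion-free nilpotent.

The general fibre of $a$ then has trivial image in $\pi_1(U)$. If this group is generically large, the fibre is a point.
\end{proof}

This also determines which groups occur in Theorem \ref{JL}.

\begin{corollary}
Up to finite index, the fundamental groups of special manifolds of dimension $n$ are exactly those of torus bundles of dimension at most $n$. Their growth is polynomial of degree at most $2n$.
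\end{corollary}

\begin{proof}
Apply Theorem \ref{special} to a cover with torsion-free nilpotent fundamental group. Conversely, $T\times\mathbb P^k$ is special. By the Bass--Guivarc'h formula, the degree of growth of $\pi_1(T)$ is at most $2\dim A+2r$.
\end{proof}

\section{Orbifold bases and the core.}\label{s3}

\subsection{The orbifold base.}

Let $c:U\to\overline Y$ be a fibration, with $\overline Y$ a projective manifold. For a prime divisor $B\subset\overline Y$, let $m_c(B)$ be the least multiplicity in $c^*B$ of a prime divisor of $U$ dominating $B$. We set $m_c(B)=\infty$ if there is none. The orbifold base is given by $\Delta_c=\sum_B(1-1/m_c(B))B$. The fibration is of general type if $K_{\overline Y}+\Delta_c$ is big on every model of $c$ obtained by proper modifications of $U$ and $\overline Y$. See \cite{Ca11}, \S5.

\subsection{The core map.}

\begin{theorem}\label{core} (\cite{Ca11}, 10.1, 10.11 and 7.3; see also \cite{Ca22}, \S3)
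After a proper modification, any manifold $U$ has a fibration of general type $c:U\to\overline Y$ whose very general fibre $F$ is special. It is birationally unique, and is called the core map. The core map of a finite \'etale cover of $U$ is obtained from $c$ by Stein factorisation. Moreover:
$$\kb(U)=\kb(F)+\dim\overline Y.$$
\end{theorem}

\subsection{Seifert bundles.}

Let $\cA\to Y$ be an abelian scheme over a manifold, and $\sum B_i$ a simple normal crossings divisor on $Y$. We also write $B_i$ for its inverse image in $\cA$. Let $L_1,\dots,L_r$ be line bundles on $\cA$, and let $q_i\in\Q^r$. For $\lambda\in\Z^r$, put $L_\lambda=\bigotimes_j L_j^{\lambda_j}$.

\begin{definition}\label{seifert}
The Seifert $(\C^*)^r$-bundle given by these data is:
$$\cT=\mathrm{Spec}_{\cA}\bigoplus_{\lambda\in\Z^r}L_\lambda^{-1}\Big(\sum_i\lfloor\langle\lambda,q_i\rangle\rfloor B_i\Big).$$
We set $\Delta=\sum(1-1/m_i)B_i$, where $m_i$ is the order of $q_i$ in $\Q^r/\Z^r$.
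\end{definition}

Outside the $B_i$, this is the principal bundle of the $L_j$. Near a point of $\cA$ lying on exactly $k$ of the $B_i$, it is locally the product of a polydisc with the toric variety of the cone spanned by the vectors $(e_i,q_i)\in\Q^k\times\Q^r$. So $\cT$ is normal, and has a single divisor over $B_i$, of multiplicity $m_i$. Locally on $Y$, it becomes a smooth family of torus bundles after a base change ramified to order $m_i$ along each $B_i$, followed by normalisation.

\section{The general case.}

We prove Theorem \ref{main}. Its hypotheses are preserved by finite \'etale covers and smooth proper modifications, which we make without changing notation.

Let $G=\pi_1(U)$, and let $c:U\to\overline Y$ be the core map, with very general fibre $F$. We denote by $Y^\circ\subset\overline Y$ a Zariski open subset, shrunk when needed, over which $c$ is smooth and topologically locally trivial. Put $U^\circ=c^{-1}(Y^\circ)$.

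\subsection{A dimension bound.}

The following lemma is used twice.

\begin{lemma}\label{units}
Let $V\to S$ be a fibration of manifolds, and $V\to U$ a dominant morphism which is generically finite on the general fibre $V_s$. Let $\overline V_s$ be a smooth compactification of $V_s$. Assume that:

1. The image $N$ of $\pi_1(V_s)$ in $G$ contains with finite index a subgroup $\Z^r$ which is central in $G$.

2. $H^1(\overline V_s,\Q)$ has no non-zero monodromy invariant.

Then $\dim V_s\leq r$.
\end{lemma}

\begin{proof}
By transfer, the inclusion $\Z^r\subset\Q^r$ extends uniquely to a homomorphism $N\to\Q^r$. Its kernel is finite. By uniqueness, it is invariant under the normaliser of $N$. It thus gives $r$ monodromy-invariant classes in $H^1(V_s,\Q)$.

By the theorem of the fixed part (\cite{SZ}, 4.19), the invariant classes form a mixed Hodge substructure. Its part of weight one is zero by assumption 2. It is therefore of type $(1,1)$, and lies in $F^1$. An integral class in $F^1$ is that of $(2\pi i)^{-1}d\log u$, with $u$ an invertible regular function.

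A multiple of $\pi_1(V_s)\to\Q^r$ is thus induced by a morphism $V_s\to(\C^*)^r$. Its fibres have finite image in $G$, and they pass through very general points of $U$. Its general non-empty fibre is therefore finite.
\end{proof}

\subsection{The general fibres.}\label{fibres}

By Theorem \ref{JL}, $\pi_1(F)$ has a characteristic torsion-free nilpotent subgroup $\Pi$ of finite index. Let $F'\to F$ be the corresponding Galois cover, with group $\Gamma$. By Theorem \ref{special}, $F'\to T:=T(F')$ is birational, and $\Pi=\pi_1(T)$. Let $A$ and $\TT$ be the base and the torus of $T$.

We put these objects in a family. The first projection $U^\circ\times_{Y^\circ}U^\circ\to U^\circ$ has the diagonal as a section. The fundamental group of its source is thus $\pi_1(F)\rtimes\pi_1(U^\circ)$. The subgroup $\Pi\rtimes\pi_1(U^\circ)$ defines a family over $U^\circ$ with fibres $F'$, and with a section. Over a Zariski open subset $S\subset U^\circ$, we get a pointed family of torus bundles $\cT_S\to\cA_S\to S$.

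The second projection gives a rational map $\cT_S\dashrightarrow U$. After shrinking $S$, it is regular along the section, where it is the inclusion of $S$, and is \'etale there from each fibre $T$ to the corresponding $F$. The map $\Pi\to G$ is equivariant, $\pi_1(S)$ acting on $\Pi$ by monodromy and on $G$ by conjugation.

\begin{lemma}\label{mono}
After a finite \'etale cover of $U$, we have:

1. $\pi_1(\TT)=\Z^r$ injects into the centre of $G$.

2. The action of $\pi_1(S)$ on $H_1(A,\Q)$ factors through $G$, and has torsion-free image.

3. $\pi_1(F)$ is torsion-free nilpotent, so that we may take $F'=F$.
\end{lemma}

\begin{proof}
A cover of $U$ replaces $\Pi$ by a commensurable group. The representations $H_1(A,\Q)$ and $H_1(\TT,\Q)$ are then merely restricted to a subgroup of finite index.

1. A non-zero element of the kernel would give a one-dimensional subtorus whose orbits have finite image in $G$. This contradicts largeness. So $\Z^r$ is a normal subgroup of $G$. Since the monodromy on $\Lambda$ is finite, $G$ acts on it through a finite group. It is thus central after a cover.

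2. Let $K$ be the kernel of the surjection $\pi_1(S)\to G$. The $\pi_1(S)$-module $H=H_1(A,\Q)$ is semisimple, and $K$ is normal. So $H=H^K\oplus H'$, where $H'$ is the sum of the simple submodules on which $K$ acts non-trivially. The projector onto $H'$ is central in $\mathrm{End}_{\pi_1(S)}(H)$, and is therefore a morphism of Hodge structures (\cite{De}, 4.2.8). It defines an abelian subscheme $\cA'\subset\cA_S$, with fibre $A'$. Let $\cT'\subset\cT_S$ be its inverse image, with fibre $T'$.

Let $N$ be the image of $\pi_1(T')$ in $G$. Then $N/\Z^r$ is an equivariant quotient of $H_1(A',\Z)$ on which $K$ acts trivially. It is finite, by the definition of $H'$. The first cohomology group of a smooth compactification of $T'$ is dual to $H'$, and has no non-zero invariant. Lemma \ref{units}, applied to a Zariski open subset of $\cT'$, gives $\dim A'+r\leq r$. Hence $H'=0$, and the action factors through $G$.

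We pass to the cover on which the action on $H_1(A,\Z/3)$ is trivial. The image is then torsion-free, by Minkowski's lemma.

3. The group $\pi_1(F)$ acts on $H_1(A,\Q)$ and $H_1(\TT,\Q)$ through the finite group $\Gamma$. By 1 and 2, these actions are trivial. So $\Gamma$ acts on $T$ commuting with $\TT$, and on $A$ by translations.

An element of $\Gamma$ acting trivially on $A$ acts on $T$ by a morphism $A\to\TT$, which is constant. As $F'\to T$ is birational, $\Gamma$ acts faithfully on $T$. It therefore acts freely, and $T/\Gamma$ is a torus bundle. The map $F\to T/\Gamma$ is an isomorphism on fundamental groups, since $F'\to T$ is.
\end{proof}

We can now form $T(F)$ in a family over $Y^\circ$:
$$U^\circ\longrightarrow\cT^\circ\longrightarrow\mathcal P\longrightarrow Y^\circ.$$
Here $\mathcal P$ is a torsor under an abelian scheme $\cA^\circ$. By Lemma \ref{mono}.1, $\cT^\circ\to\mathcal P$ is a principal $(\C^*)^r$-bundle. The first map is birational, and is an isomorphism on the fundamental groups of the fibres. Comparing the homotopy sequences over $Y^\circ$, we get:
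\begin{equation}\label{pi}
\pi_1(U^\circ)\simeq\pi_1(\cT^\circ).
\end{equation}

\subsection{The abelian scheme.}\label{absch}

We flatten $c$, blow up $\overline Y$ further outside $Y^\circ$, and resolve the source. Flat maps are open, so we may assume that $Y:=c(U)$ is open. We may also assume that $\overline Y\setminus Y\subset\overline Y\setminus Y^\circ$ are simple normal crossings divisors. Let $B_i$ be the components of $Y\setminus Y^\circ$. Each $B_i$ is dominated by a prime divisor $E_i$ of $U$.

The meridian of $E_i$ is trivial in $G$, and maps to a positive power of the meridian of $B_i$. By Lemma \ref{mono}.2, the local monodromy of $\cA^\circ$ around $B_i$ is of finite order, and hence trivial. In characteristic zero, an abelian scheme over an open subset of a manifold extends as soon as its local system does (\cite{Gr}, \S4). We thus get an abelian scheme $\cA\to Y$.

We trivialise $\mathcal P$ by the method of \cite{Ko93}. A multisection of degree $k$ gives a map $\varphi:\mathcal P\to\cA^\circ$ with $\varphi(x+\beta)=\varphi(x)+k\beta$. The induced rational map $U\dashrightarrow\cA$ over $Y$ is regular, because $U$ is smooth and the fibres of $\cA$ contain no rational curve. Pulling back $[k]:\cA\to\cA$ gives a finite \'etale cover of $U$.

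The map $(x,\beta)\mapsto(x,x-\beta)$ identifies $\{\varphi(x)=k\beta\}$ with $\mathcal P\times_{Y^\circ}\varphi^{-1}(0)$. Over $Y^\circ$, our cover is thus the base change by the finite \'etale map $\varphi^{-1}(0)\to Y^\circ$, over which $\mathcal P$ has a section. We pass to a component of this cover, and choose the model $Y$ again as above. We then have $\mathcal P=\cA^\circ$, and a morphism $p:U\to\cA$.

\subsection{The Seifert invariants.}\label{seif}

Extend the line bundles defining $\cT^\circ$ to line bundles $L_1,\dots,L_r$ on $\cA$. The map $U^\circ\to\cT^\circ$ gives rational sections $s_j$ of $p^*L_j$, invertible on $U^\circ$.

Let $E$ be a prime divisor on a smooth birational model of $U$, whose centre lies in $\cA$. Put:
$$t_i(E)=\mathrm{ord}_E(c^*B_i),\qquad \nu(E)=(\mathrm{ord}_E\,s_j)_j\in\Z^r.$$
Over a polydisc around the image of a general point of $E$, the space $\cT^\circ$ is a product of discs, punctured discs and $(\C^*)^r$. Its fundamental group is abelian, generated by $\Z^r$ and by meridians $\gamma_i$ of the $B_i$, taken in the principal bundle of the $L_j$. Under (\ref{pi}), the meridian of $E$ is conjugate to:
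\begin{equation}\label{mer}
\Big(\prod_i\gamma_i^{t_i(E)}\Big)\cdot\nu(E).
\end{equation}

Define $q_i=\nu(E_i)/t_i(E_i)\in\Q^r$. The meridian of $E_i$ is trivial in $G$. For $m$ sufficiently divisible, $\gamma_i^m$ is thus equal in $G$ to the element $-mq_i$ of $\Z^r$. Since $\Z^r$ is central, this holds for every conjugate of $\gamma_i$. The $m$-th power of (\ref{mer}) is therefore $m(\nu(E)-\sum_it_i(E)q_i)$. As $\Z^r$ injects into $G$, we obtain:
\begin{equation}\label{crit}
\text{the meridian of $E$ has finite order in $G$}\iff\nu(E)=\sum_it_i(E)q_i.
\end{equation}

Let $\cT$ be the Seifert bundle given by the $L_j$ and the $q_i$. Applied to all the prime divisors of $U$, (\ref{crit}) shows that $s_\lambda=\prod_j s_j^{\lambda_j}$ has divisor $\sum_i\langle\lambda,q_i\rangle c^*B_i$. The local sections of the algebra in Definition \ref{seifert} thus pull back to regular functions on $U$. Hence $U^\circ\to\cT^\circ$ extends to a birational morphism $b:U\to\cT$.

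\subsection{End of the proof.}\label{end}

It remains to check the three assertions of Theorem \ref{main}.

\medskip

$\bullet$ Assertion 1. The group $G$ is the quotient of $\pi_1(U^\circ)$ by the meridians of the components $E$ of $U\setminus U^\circ$. By (\ref{pi}) and (\ref{mer}), $G_1:=G/\Z^r$ is the quotient of $\pi_1(\cA^\circ)=\pi_1(A)\rtimes\pi_1(Y^\circ)$ by the loops $\prod\gamma_i^{t_i(E)}$. Since $\cA$ is topologically locally trivial over $Y$, these loops are conjugate to loops in the zero section, and they act trivially on $\pi_1(A)$. Hence:
$$G_1=\pi_1(A)\rtimes Q,$$
where $Q$ is the quotient of $\pi_1(Y^\circ)$ by the same loops. This gives the exact sequence.

We claim that $G_1$ is generically large on $\cA^\circ$. If not, its Shafarevich map (\cite{Ko93}, Theorem 4.1) is a rational fibration $\cA^\circ\dashrightarrow S'$, whose general fibres are positive-dimensional and have finite image in $G_1$. It induces a fibration $V\to S'$ on a Zariski open subset $V\subset U$. Its fibres have dimension greater than $r$, and satisfy condition 1 of Lemma \ref{units}.

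They also satisfy condition 2. By \cite{De}, 4.1.1, an invariant class in $H^1(\overline V_s,\Q)$ comes from a smooth projective model of $U$. It thus comes from a homomorphism $G\to\Q$, which vanishes on $\Z^r$ because the torus orbits are rational. Since $\Z^r$ has finite index in the image of $\pi_1(V_s)$, the class is zero. This contradicts Lemma \ref{units}, and proves the claim.

Let now $Z\subset Y^\circ$ pass through a very general point, and have finite image in $Q$. By Lemma \ref{mono}.2, the monodromy of $\cA$ over $Z^\nu$ is trivial, so $\cA$ is constant over $Z^\nu$. Its constant sections are homotopic to the zero section, and thus have finite image in $G_1$. Some of them pass through very general points of $\cA^\circ$. So $Z$ is a point, and $Q$ is generically large.

\medskip

$\bullet$ Assertion 2. The map $F\to T$ is a birational morphism, so $\kb(F)\geq\kb(T)=0$. By Theorem \ref{core}, $\kb(U)=\kb(F)+\dim Y\geq\dim Y$.

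\medskip

$\bullet$ Assertion 3. Suppose that $b$ is not proper. Some boundary divisor $E$ of some smooth compactification of $U$ then has its centre in $\cT$. Let $y_i$ be a local equation of $B_i$. For $\lambda$ sufficiently divisible, $s_\lambda\prod y_i^{-\langle\lambda,q_i\rangle}$ is invertible on $\cT$, locally over $\cA$. Thus $\nu(E)=\sum t_i(E)q_i$, and the meridian of $E$ has finite order by (\ref{crit}). But on any fixed simple normal crossings compactification, this meridian is a product of local meridians with non-negative exponents, not all zero. This contradicts largeness at infinity.

So $b$ is proper. Then $\kb(F)=\kb(T)=0$, and $\kb(U)=\dim Y$.

By (\ref{crit}), $m_i$ divides $t_i(E)$ for each prime divisor $E$ of $U$ dominating $B_i$. Since $b$ is proper, the divisor of $\cT$ over $B_i$ has a strict transform in $U$, for which $t_i=m_i$. Hence $m_c(B_i)=m_i$, and $\Delta_c=\Delta+(\overline Y\setminus Y)$. As $c$ is of general type, $(Y,\Delta)$ is of log-general type. Finally $\gamma_i^{m_i}$ is trivial in $Q$. The orbifold fundamental group of $(Y,\Delta)$ thus maps onto $Q$, and is generically large. \qed

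\end{document}
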